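\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{defn}{Definition}[section]
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{claim}[defn]{Claim}
\newtheorem{fact}[defn]{Fact}
\newtheorem{obs}[defn]{Observation}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{concl}[defn]{Conclusion}
\newtheorem{conv}[defn]{Convention}
\newtheorem{disc}[defn]{Discussion}
\newtheorem{qst}[defn]{Question}

\newcommand{\tlf}{\trianglelefteq}
\newcommand{\de}{\mathcal{D}}
\newcommand{\uu}{\mathcal{U}}
\newcommand{\vv}{\mathcal{V}}
\newcommand{\mcf}{\mathcal{F}}
\newcommand{\mci}{\mathcal{I}}
\newcommand{\mcj}{\mathcal{J}}
\newcommand{\ba}{\mathfrak{B}}
\newcommand{\ma}{\mathbf{a}}
\newcommand{\mb}{\mathbf{b}}
\newcommand{\mc}{\mathbf{c}}
\newcommand{\me}{\mathbf{e}}
\newcommand{\mx}{\mathbf{x}}
\newcommand{\my}{\mathbf{y}}
\newcommand{\jj}{\mathbf{j}}
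\newcommand{\vp}{\varphi}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\pfin}{\mathcal{P}(\omega)/\mathrm{fin}}
\newcommand{\tcas}{T_{\mathrm{cas}}}

\title{Keisler's order is not simple above any low theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Malliaris and Shelah embedded $\pfin$ in Keisler's order using a specially built family of simple theories. We show in ZFC that this can be done above every low theory. If $T$ is low, $T'$ is not, and $T\tlf T'$, then the low theories between $T$ and $T'$ contain a copy of $\pfin$, and indeed of every $K_\sigma$ quasi-order. In particular there is no maximal low theory. The least non-low class is a supremum of rank one theories, and the low classes have exactly the cofinal type of $({}^\omega\omega,\leq^*)$.
\end{abstract}

\maketitle

Keisler's order $\tlf$ ranks complete countable theories by how hard it is to saturate their regular ultrapowers \cite{keisler}. Shelah showed that its two lowest classes make up the stable theories \cite[Chapter VI]{shelah}. Malliaris and Shelah found an infinite descending chain of classes \cite{ms1050}, and then proved in \cite{ms1167} that there are continuum many classes and that $\pfin$ embeds. They later gave an effective embedding of the Turing degrees \cite{turing}, and showed that the theories of \cite{ms1167} are incomparable with the generic hypergraphs $T_{n,k}$ \cite{ms1218}.

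These embedding theorems concern particular families of examples, all of them \emph{low} simple theories. Ulrich \cite{low} proved that the low theories form an initial segment of the order, and that there is a least non-low class, that of Casanovas' theory $\tcas$. This leaves open how the low part of the order ends. It might have had a largest class, or the continuum many classes might have been confined to a region near the random graph.

In this paper we show that neither happens. To each $b\in{}^\omega\omega$ we attach a low theory $S_b$ of rank one, and we prove the following in ZFC. Here $\oplus$ is disjoint union.

\begin{itemize}
\item A theory $T$ is low if and only if $\pfin$ embeds above it by a map of the form $A\mapsto T\oplus S_{b_A}$. It is non-low if and only if it is above every $S_b$. So $\tcas$ is the supremum of the $S_b$.
\item Every interval from a low theory to a non-low theory contains a copy, made of low theories, of the inclusion order on countably generated ideals on $\omega$. So it contains $\pfin$ and every $K_\sigma$ quasi-order.
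\item The low classes are Tukey equivalent to $({}^\omega\omega,\leq^*)$. So the least size of a set of low theories with no low upper bound is $\mathfrak b$, and the least size of a cofinal set is $\mathfrak d$.
\end{itemize}

The embedding of \cite{ms1167} is recovered by taking $T$ to be the theory of an infinite set, and we reprove it along the way. The closest earlier result above a given unstable theory is that of \cite{ms1218}, which shows that the theories of \cite{ms1167} are not below $T_{n,k}$. Here the given theory is an arbitrary low theory, with no assumption on its rank, forking or amalgamation.

The idea on the side of theories is that growth rates, which in \cite{ms1167} are built into the examples, can be extracted from any low theory. Suppose many instances of a formula are all nonforking for the same first-order reason. Then, among any $R(N)$ of them, some $N$ have a nonforking conjunction, where $R$ is a function depending only on the formula and the reason. A low theory thus has countably many such functions. The theory $S_b$, on the other hand, has an $n$-th level with $b(n)$ positions, no $n+1$ of which can be used together.

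On the side of ultrafilters, we fix a class $\mcf$ of functions closed under composition, and add solutions for all types whose functions lie in $\mcf$. The resulting Boolean algebra satisfies a chain condition with bounds in $\mcf$. If $b$ outgrows these bounds, any attempt to realize a certain type of $S_b$ uses too many positions at some level.

Several ingredients are borrowed. The inductive construction of an algebra together with an ultrafilter, the form of the chain condition, and the argument at limit stages come from \cite[\S\S 8--10]{ms1167}. The use of lowness to make nonforking an open condition inside a Boolean algebra is due to Ulrich \cite{low}, who also iterates posets of nonforking formulas in \cite{amalg}. Chain conditions for such formulas go back to Shelah \cite{simple}. The $S_b$ are a variant of the theories of \cite{ms1167}, modelled on the slalom cardinal invariants of \cite{gs}. A general way of attaching a Boolean algebra to a theory is announced in \cite{survey}; we have not seen the book manuscript described there and do not use it.

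The main theorems are stated in \S\ref{s:main}.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Notation and conventions}

\begin{conv}
Theories are complete and countable. Throughout, $|I|=\lambda$ is infinite and $\de$ is a regular ultrafilter on $I$. Each element $a$ of an ultrapower comes with a fixed representative $\langle a[t]:t\in I\rangle$. ``For most $t$'' means on a set in $\de$. Ideals on $\omega$ contain the finite sets and may be improper.
\end{conv}

For $\kappa\leq\lambda$, whether $M^I/\de$ is $\kappa^+$-saturated depends only on the theory $T$ of $M$ \cite{keisler}. We say $\de$ is \emph{good for $T$} if $M^I/\de$ is $\lambda^+$-saturated. Then $T_1\tlf T_2$ means that every regular ultrafilter good for $T_2$ is good for $T_1$.

The \emph{sum} $\bigoplus_n T_n$ of countably many theories is the theory of the disjoint union of their models, in disjoint relational languages, with a unary predicate for each summand. An ultrafilter is good for the sum if and only if it is good for each summand. So the sum is a least upper bound.

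\begin{defn}[\cite{buechler}; see \cite{low}]
$T$ is \emph{low} if it is simple and every formula $\vp(\bar x,\bar y)$ has a \emph{lowness number} $k$: for every indiscernible sequence $\langle\bar a_i:i<\omega\rangle$, if every $k$ of the formulas $\vp(\bar x,\bar a_i)$ are jointly consistent, then they all are. \emph{Non-low} includes non-simple.
\end{defn}

Stable theories are low, so non-low theories are unstable. Sums of low theories are low; a proof, independent of the sections in between, is in \ref{c:sums}.

\begin{fact}[see \cite{kp}, \cite{wagner}]\label{f:simple}
$T$ is simple if and only if every type in finitely many variables does not divide over some countable subset of its domain. If $T$ is simple, then forking equals dividing. Moreover, if $\vp(x,\bar a_0)$ does not fork over $C$ and $\langle\bar a_i:i<\omega\rangle$ is $C$-indiscernible, then no finite conjunction of the $\vp(x,\bar a_i)$ forks over $C$.
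\end{fact}

\begin{defn}
A function $\nu:I\to\omega\cup\{\infty\}$ is \emph{unbounded} if for each $n$, $\nu[t]\geq n$ for most $t$.
\begin{enumerate}
\item $\de$ \emph{separates} if any two disjoint subsets of size $\leq\lambda$ of an ultrapower by $\de$ are separated by an internal set.
\item $\de$ is \emph{flexible} if for every unbounded $\nu:I\to\omega$ there are $X_\alpha\in\de$ $(\alpha<\lambda)$ such that each $t$ lies in at most $\nu[t]$ of them.
\end{enumerate}
\end{defn}

\begin{fact}\label{f:uf}\mbox{}
\begin{enumerate}
\item If $\de$ is good for an unstable theory, then it is good for the random graph, and so it separates $($\cite{mm}; see \cite[\S5]{ms1167}$)$.
\item If $\de$ is good for a non-low theory, then it is flexible $($\cite{mm}, \cite{ms999}; see \cite{survey}$)$.
\item There is a non-low theory $\tcas$ which is $\tlf$ every non-low theory \cite{low}.
\end{enumerate}
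\end{fact}

\begin{obs}\label{o:lcf}
If $\de$ separates and $\nu_\alpha$ $(\alpha<\lambda)$ are unbounded, there is an unbounded $\nu:I\to\omega$ such that for each $\alpha$, $\nu[t]\leq\nu_\alpha[t]$ for most $t$.
\end{obs}

\begin{proof}
By regularity we may assume that some $\nu_\alpha$ takes only finite values. In $(\omega\cup\{\infty\})^I/\de$ take an internal set containing every standard integer and no $\nu_\alpha$. Let $\nu$ be the least element outside it.
\end{proof}

\section{Theories built from slaloms}

Fix $b\in{}^\omega\omega$. We think of $b(n)=\{0,\dots,b(n)-1\}$ as the set of positions at level $n$. If $b(n)=0$, the level is absent.

\begin{defn}
A \emph{$b$-point} is a sequence $\pi$ with $\pi(n)\subseteq b(n)$ and $|\pi(n)|\leq1$ for all $n$. A \emph{$b$-slalom} is a sequence $\sigma$ with $\sigma(n)\subseteq b(n)$ and $|\sigma(n)|\leq n$ for all $n$. Write $\pi\sqsubseteq\sigma$ if $\pi(n)\subseteq\sigma(n)$ for all $n$. A \emph{label} is a pair $(\pi,\sigma)$ of a $b$-point and a $b$-slalom.

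A \emph{$b$-structure} is a set with a label $(\pi_a,\sigma_a)$ for each element $a$, and an irreflexive relation $E$ such that
\[ E(a,a')\implies \pi_{a'}\sqsubseteq\sigma_a. \]
Its language consists of $E$ and unary predicates for ``$p\in\pi_x(n)$'' and ``$p\in\sigma_x(n)$'', for $n,p<\omega$.
\end{defn}

The $b$-structures are the models of a universal theory.

\begin{defn}
A $b$-structure $M$ is \emph{rich} when the following holds. Suppose $F\subseteq M$ is finite, $F^+,F^-\subseteq F$, and $(\pi,\sigma)$ is a label with
\[ \pi_a\sqsubseteq\sigma \text{ for } a\in F^+,\qquad \pi\sqsubseteq\sigma_a \text{ for } a\in F^-. \]
Then some $c\in M\setminus F$ has label $(\pi,\sigma)$ and satisfies, for all $a\in F$, $E(c,a)\iff a\in F^+$ and $E(a,c)\iff a\in F^-$.
\end{defn}

\begin{claim}
Rich $b$-structures exist, and all have the same theory $S_b$. This theory eliminates quantifiers, and its $\aleph_0$-saturated models are rich.
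\end{claim}

\begin{proof}
Existence is by a union of a chain. For $m\leq k$ consider the first-order axiom which asserts richness for $|F|=m$, except that the new label is specified, and the two inclusions are assumed, only at levels $<k$. A rich structure satisfies this axiom, since we can complete the label by
\[ \pi(n)=\emptyset,\qquad \sigma(n)=\bigcup_{a\in F}\pi_a(n)\qquad(n\geq k). \]
Conversely, an $\aleph_0$-saturated $b$-structure satisfying all these axioms is rich. The finite partial isomorphisms between two rich structures form a back-and-forth system. So the axioms generate a complete theory with quantifier elimination.
\end{proof}

\begin{claim}\label{c:low}
$S_b$ is low and unstable. A formula $\vp(x,\bar a)$ in one variable does not fork over $C$ if and only if it has a solution in $C$ or a solution outside $\bar a$. In particular $S_b$ has rank one.
\end{claim}

\begin{proof}
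Work in the monster model. Let $\langle\bar a_i:i<\omega\rangle$ be indiscernible, and let $K$ be the set of entries which are constant along the sequence. The sets $\bar a_i\setminus K$ are pairwise disjoint, and corresponding entries have the same labels. We first show:

\smallskip
$(*)$ If $\vp(\bar c,\bar a_j)$ holds and $\bar c\cap\bar a_j\subseteq K$, then $\{\vp(\bar x,\bar a_i):i<\omega\}$ is consistent.
\smallskip

\noindent Add to $\bigcup_i\bar a_i$ a new copy of $\bar c\setminus K$, joined to each $\bar a_i$ just as $\bar c\setminus K$ is joined to $\bar a_j$. The result is a $b$-structure. By richness and saturation it embeds in the monster model over $\bigcup_i\bar a_i$, and quantifier elimination gives $(*)$.

If $|\bar x|+1$ of the formulas have a common solution $\bar c$, then $\bar c$ misses $\bar a_j\setminus K$ for one of these $j$, so $(*)$ applies. Thus $|\bar x|+1$ is a lowness number. Also by $(*)$, $\tp(\bar c/X)$ never divides over $\bar c\cap X$. So $S_b$ is simple, and $\vp(x,\bar a)$ does not fork over $\emptyset$ if it has a solution outside $\bar a$.

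A formula with a solution in $C$ does not fork over $C$. By richness $\operatorname{acl}(C)=C$, so a formula whose solutions all lie in $\bar a\setminus C$ forks over $C$. Finally, the elements with empty label form a generic directed graph, so $S_b$ is unstable.
\end{proof}

\section{Ultrapowers of models of $S_b$}

We reduce saturation for $S_b$ to a covering property of the ultrafilter.

\begin{defn}
A family $\langle\pi[t]:t\in I\rangle$ of $b$-points is \emph{null} if for each $n$, $\pi[t](n)=\emptyset$ for most $t$. A family $\langle\sigma[t]:t\in I\rangle$ of $b$-slaloms \emph{covers} it if $\pi[t]\sqsubseteq\sigma[t]$ for most $t$. We say $\de$ \emph{covers $b$} if any $\lambda$ null families have a common cover.
\end{defn}

\begin{lemma}\label{l:cover}
Let $M\models S_b$.
\begin{enumerate}
\item If $\kappa\leq\lambda$ and $M^I/\de$ is $\kappa^+$-saturated, then any $\kappa$ null families have a common cover.
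\item $\de$ is good for $S_b$ if and only if $\de$ separates and covers $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $M$ is rich.

(1) Given null families $\pi_\alpha$ $(\alpha<\kappa)$, choose $a_\alpha[t]\in M$ with point $\pi_\alpha[t]$. Let $u\subseteq\kappa$ be finite. For most $t$, the points $\pi_\alpha[t]$ $(\alpha\in u)$ are empty at all levels $<|u|$, so their levelwise union is a $b$-slalom. By richness, $\{E(x,a_\alpha):\alpha<\kappa\}$ is a partial type. If $c$ realizes it, then $\langle\sigma_{c[t]}:t\in I\rangle$ is a common cover.

(2) Left to right follows from (1) and \ref{f:uf}(1).

For the converse, let $p(x)$ be a complete type over $X\subseteq M^I/\de$, with $|X|\leq\lambda$. We may assume it contains $x\neq a$ for all $a\in X$. It is then determined by a label $(\pi,\sigma)$ and the sets
\[ X^+=\{a:E(x,a)\in p\},\qquad X^-=\{a:E(a,x)\in p\}. \]
For $a\in X$ let $\nu_a[t]$ be the least $n$, if any, such that either $a\in X^+$ and $\pi_{a[t]}(n)\not\subseteq\sigma(n)$, or $a\in X^-$ and $\pi(n)\not\subseteq\sigma_{a[t]}(n)$. If there is none, let $\nu_a[t]=\infty$. As $p$ is consistent, each $\nu_a$ is unbounded. Let $\nu$ be given by \ref{o:lcf}.

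For $a\in X^+$, erase from $\pi_{a[t]}$ the levels below $\nu[t]$. The resulting families are null, so they have a common cover $\sigma'$. Let $(\pi^*[t],\sigma^*[t])$ be the label which agrees with $(\pi,\sigma)$ at levels $n<\nu[t]$ and equals $(\emptyset,\sigma'[t](n))$ at levels $n\geq\nu[t]$. Choose internal sets $Z^+,Z^-$ with $Z^\pm\cap X=X^\pm$.

For each $a\in X$, the following hold for most $t$:
\begin{itemize}
\item $a[t]\in Z^+[t]\iff a\in X^+$, and $a[t]\in Z^-[t]\iff a\in X^-$;
\item if $a\in X^+$ then $\pi_{a[t]}\sqsubseteq\sigma^*[t]$;
\item if $a\in X^-$ then $\pi^*[t]\sqsubseteq\sigma_{a[t]}$.
\end{itemize}
By regularity choose $Y_a\in\de$ on which they hold, so that each $t$ lies in only finitely many $Y_a$. Apply richness to $F=\{a[t]:t\in Y_a\}$, $F^\pm=F\cap Z^\pm[t]$ and the label $(\pi^*[t],\sigma^*[t])$, obtaining $c[t]$. Then $c$ realizes $p$.
\end{proof}

Part (2) of the next conclusion is the analogue for $S_b$ of the theorem on flexible ultrafilters in \cite{ms1206}.

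\begin{concl}\label{c:pos}\mbox{}
\begin{enumerate}
\item If $b\leq^*b'$, then $S_b\tlf S_{b'}$.
\item If $T$ is non-low, then $S_b\tlf T$ for every $b$.
\end{enumerate}
\end{concl}

\begin{proof}
(1) Suppose $\de$ covers $b'$. In a null family of $b$-points, erase the finitely many levels where $b(n)>b'(n)$. This changes nothing for most $t$ and gives a null family of $b'$-points. A common cover by $b'$-slaloms, intersected at each level $n$ with $b(n)$, gives a common cover by $b$-slaloms. Apply \ref{l:cover}(2).

(2) Let $\de$ be good for $T$. By \ref{f:uf} it separates and is flexible. Given null families $\pi_\alpha$ $(\alpha<\lambda)$, let $\nu_\alpha[t]$ be the first level at which $\pi_\alpha[t]$ is nonempty, or $\infty$. Take $\nu$ from \ref{o:lcf}, and take $X_\alpha$ witnessing flexibility for $\nu$. Put
\[ \sigma[t](n)=\bigcup\{\pi_\alpha[t](n): t\in X_\alpha \text{ and } \nu_\alpha[t]\geq\nu[t]\}. \]
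This set is empty for $n<\nu[t]$, and has size at most $\nu[t]\leq n$ otherwise. So $\sigma$ is a common cover.
\end{proof}

\section{Growth rates of low theories}

In this section $x$ is a single variable, and we work in a monster model.

\begin{defn}
A \emph{growth function} is a nondecreasing $R:\omega\to\omega$ with $R(N)\geq N$ for all $N$. A \emph{growth class} is a set of growth functions which contains the identity and is closed under composition.
\end{defn}

\begin{defn}
Let $T$ be low.
\begin{enumerate}
\item A \emph{certificate} is a pair $(\vp(x,\bar y),\theta(\bar y,\bar z))$ of formulas without parameters such that $\theta(\bar a,\bar c)$ always implies that $\vp(x,\bar a)$ does not fork over $\bar c$.
\item A growth function $R$ is a \emph{modulus} for $(\vp,\theta)$ if, whenever $\theta(\bar a_i,\bar c)$ holds for all $i<R(N)$, there is $v\in[R(N)]^N$ such that $\bigwedge_{i\in v}\vp(x,\bar a_i)$ does not fork over $\bar c$. The $\bar a_i$ need not be distinct.
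\item For a growth class $\mcf$, $T$ is \emph{$\mcf$-bounded} if every certificate has a modulus in $\mcf$.
\end{enumerate}
\end{defn}

Part (1) of the next lemma is \cite[Theorem 2.1]{low}. Part (2) is the source of our growth rates.

\begin{lemma}\label{l:modulus}
Let $T$ be low.
\begin{enumerate}
\item If $\vp(x,\bar a)$ does not fork over $C$, there are a finite $\bar c\subseteq C$ and a certificate $(\vp,\theta)$ such that $\theta(\bar a,\bar c)$ holds.
\item Every certificate has a modulus.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi(x,\bar y)$ have lowness number $k$. Then $\psi(x,\bar a)$ divides over $C$ if and only if there is a $C$-indiscernible sequence beginning with $\bar a$ whose first $k$ instances of $\psi$ are jointly inconsistent. By compactness, this holds for $C$ if it holds for every finite subset of $C$. Also by compactness, ``$\psi(x,\bar a)$ divides over $\bar c$'' is a type-definable property of $(\bar a,\bar c)$. This gives (1).

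For (2), fix a certificate $(\vp,\theta)$ and $N$. Suppose there are arbitrarily long finite sequences $\langle\bar a_i\rangle$, each with its own $\bar c$, such that every $\theta(\bar a_i,\bar c)$ holds and every $N$-fold conjunction of the $\vp(x,\bar a_i)$ divides over $\bar c$. The last condition is type-definable, by the first paragraph applied to the $N$-fold conjunction of $\vp$. By Ramsey's theorem and compactness, there are $\bar c$ and an infinite $\bar c$-indiscernible sequence with the same two properties. But $\vp(x,\bar a_0)$ does not fork over $\bar c$, which contradicts \ref{f:simple}.

So for each $N$ the length of such sequences is bounded. Any growth function exceeding these bounds is a modulus.
\end{proof}

For $S_b$ we need an explicit estimate. Its point is that the value at $N$ involves only levels up to a constant multiple of $N$.

\begin{claim}\label{c:estimate}
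Every certificate for $S_b$ has a modulus of the form
\[ R_{b,q}(N)=qN\prod_{n<qN}(b(n)+1)^q,\qquad 1\leq q<\omega. \]
\end{claim}

\begin{proof}
Let $(\vp,\theta)$ be a certificate, with $|\bar y|=m$ and $|\bar z|=l$. Choose $k\geq m$ so that $\vp$ is equivalent to a quantifier-free formula mentioning only levels $<k$. Let $K$ be the number of restrictions of labels to these levels. Fix $N\geq1$ and put $\Pi=\prod_{n<mN}(b(n)+1)^m$. We show that $(l+4^mK)N\Pi$ instances suffice. Then any $q\geq\max(m,l+4^mK)$ works.

By \ref{c:low}, each instance $\vp(x,\bar a_i)$ has a solution in $\bar c$ or a solution $d_i\notin\bar a_i$. If $N$ instances share a solution in $\bar c$, we are done. Otherwise at least $4^mKN\Pi$ instances are of the second kind, and we keep only those.

Let $\epsilon_i$ be the function from the entries of $\bar a_i$ to $\{0,1\}^2$ recording their edges to and from $d_i$. A uniformly random function from $\bigcup_i\bar a_i$ to $\{0,1\}^2$ extends $\epsilon_i$ with probability at least $4^{-m}$. So some $\epsilon$ extends at least $KN\Pi$ of the $\epsilon_i$. Among these, choose a set $v$ of $N$ indices such that:
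\begin{itemize}
\item the $d_i$ $(i\in v)$ have the same label at levels $<k$;
\item for each $s<m$, the $s$-th entries of the $\bar a_i$ $(i\in v)$ have the same point at levels $<mN$.
\end{itemize}

Let $F=\bigcup_{i\in v}\bar a_i$. Define $(\pi,\sigma)$ to agree with the labels of the $d_i$ $(i\in v)$ at levels $<k$, and for $n\geq k$ put $\pi(n)=\emptyset$ and $\sigma(n)=\bigcup_{a\in F}\pi_a(n)$. If $k\leq n<mN$, then $|\sigma(n)|\leq m\leq n$. If $n\geq\max(k,mN)$, then $|\sigma(n)|\leq|F|\leq mN\leq n$. So $(\pi,\sigma)$ is a label.

The edges prescribed by $\epsilon$ on $F$ respect this label. At levels $<k$ this is because each of them is an edge of some $d_i$, and at levels $\geq k$ it holds by construction. Richness gives $d\notin F$ with this label and these edges. Then $\vp(d,\bar a_i)$ holds for all $i\in v$, and by \ref{c:low} the conjunction does not fork.
\end{proof}

\section{Patterns and ultrapowers}

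\begin{conv}\label{conv}
Until the end of \S\ref{s:ind}, fix a growth class $\mcf$ and a regular uncountable $\kappa\leq\lambda$. Boolean algebras are complete. We write $\ba^+$ for the nonzero elements, and $\ba\lessdot\ba'$ for ``complete subalgebra''.
\end{conv}

We use the method of separation of variables, in the following form.

\begin{fact}[\cite{ms999}; see {\cite[\S7]{ms1167}}]\label{f:exist}
If $\ba$ has the $\lambda^+$-c.c.\ and $|\ba|\leq2^\lambda$, there is a surjective homomorphism $\jj:\mathcal P(I)\to\ba$ such that $\de_0=\jj^{-1}(1)$ is a regular, $\lambda^+$-good filter. Here $\lambda^+$-good means that every decreasing map $[\lambda]^{<\aleph_0}\to\de_0$ has a multiplicative refinement in $\de_0$.
\end{fact}

For any ultrafilter $\uu$ on $\ba$, $\jj^{-1}(\uu)$ is then a regular ultrafilter on $I$.

\begin{defn}\label{d:pattern}
An \emph{$\mcf$-pattern} in $\ba$ is a family $\langle\me_u:u\in[\lambda]^{<\aleph_0}\rangle$, decreasing in $u$ and with $\me_\emptyset=1$, for which there are a set $K$ of size $<\kappa$, elements $\me_{u,k}\in\ba$ and functions $R_k\in\mcf$ $(k\in K)$ such that:
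\begin{enumerate}
\item[(a)] $\me_u=\bigvee_{k\in K}\me_{u,k}$;
\item[(b)] for all $k$, $N$ and finite sets $u_i$ $(i<R_k(N))$,
\[ \bigwedge_{i<R_k(N)}\me_{u_i,k}\ \leq\ \bigvee_{v\in[R_k(N)]^N}\me_{\bigcup_{i\in v}u_i}. \]
\end{enumerate}
A \emph{solution} is a family $\langle\my_\alpha:\alpha<\lambda\rangle$ with $\bigwedge_{\alpha\in u}\my_\alpha\leq\me_u$ for all $u$. An ultrafilter $\uu$ on $\ba$ is \emph{$\mcf$-good} if every $\mcf$-pattern whose terms $\me_u$ lie in $\uu$ has a solution in $\uu$.
\end{defn}

The next lemma is the step which handles all low theories at once. In it, $\me_u$ expresses that the formulas indexed by $u$ are jointly nonforking, rather than merely consistent.

\begin{lemma}\label{l:sat}
Let $\ba,\jj$ be as in $\ref{f:exist}$, let $\uu$ be $\mcf$-good, and let $\de=\jj^{-1}(\uu)$. Then $\de$ is good for every $\mcf$-bounded theory. Also, $M^I/\de$ is $\kappa$-saturated for every $M$ in a countable language.
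\end{lemma}

\begin{proof}
Let $p=\{\vp_\alpha(x,\bar a_\alpha):\alpha<\lambda\}$ be a complete $1$-type over a set $X\subseteq M^I/\de$ of size $\leq\lambda$, listed with repetitions allowed. For finite $u$ let $\vp_u(x,\bar a_u)$ be the conjunction over $\alpha\in u$, where $\vp_u(x,\bar y)$ has no parameters. For a sentence $\psi$ with parameters in $X$, put $\|\psi\|=\jj(\{t:M\models\psi[t]\})$.

\smallskip
\emph{Step 1. It suffices to find an $\mcf$-pattern in $\uu$ with $\me_u\leq\|\exists x\,\vp_u(x,\bar a_u)\|$.}

Let $\langle\my_\alpha\rangle$ be a solution in $\uu$, and choose $Y_\alpha$ with $\jj(Y_\alpha)=\my_\alpha$. Let $G_u$ be the set of $t$ such that for all $v\subseteq u$,
\[ t\in\bigcap_{\alpha\in v}Y_\alpha\implies M\models\exists x\,\vp_v(x,\bar a_v[t]). \]
Then $G_u\in\de_0$, and $G_u$ decreases with $u$. As $\de_0$ is good and regular, there are $Z_\alpha\in\de_0$ such that $\bigcap_{\alpha\in u}Z_\alpha\subseteq G_u$ for all $u$, and each $t$ lies in only finitely many $Z_\alpha$. For each $t$, the formulas $\vp_\alpha(x,\bar a_\alpha[t])$ with $t\in Y_\alpha\cap Z_\alpha$ have a common solution $c[t]$. Since $Y_\alpha\cap Z_\alpha\in\de$, $c$ realizes $p$.

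\smallskip
\emph{Step 2. Small types.}

Suppose $|X|<\kappa$. We may assume that for some $\mu<\kappa$, $\vp_\alpha$ is $x=x$ whenever $\alpha\geq\mu$. Let $\me_u=\|\exists x\,\vp_u(x,\bar a_u)\|$, which depends only on $u\cap\mu$. Let $K=[\mu]^{<\aleph_0}$. Put $\me_{u,k}=\me_u$ if $u\cap\mu=k$, and $\me_{u,k}=0$ otherwise. Taking each $R_k$ to be the identity shows that this is an $\mcf$-pattern.

\smallskip
\emph{Step 3. Types in an $\mcf$-bounded theory.}

Choose a countable $C\subseteq X$ over which $p$ does not fork. Let $K$ be the countable set of triples $k=(\vp,\theta,\bar c)$, where $(\vp,\theta)$ is a certificate and $\bar c$ is a tuple from $C$ of the appropriate length. Let $R_k\in\mcf$ be a modulus for $(\vp,\theta)$. Put
\[ \me_{u,k}=\begin{cases}\|\theta(\bar a_u,\bar c)\|&\text{if }\vp_u=\vp,\\ 0&\text{otherwise,}\end{cases}\qquad \me_u=\bigvee_{k\in K}\me_{u,k}. \]

For any ultrafilter $\vv$ on $\ba$, our fixed representatives name elements of the model $M_\vv=M^I/\jj^{-1}(\vv)$, and $M_\vv\models\psi$ if and only if $\|\psi\|\in\vv$. So by \ref{l:modulus}(1):

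\smallskip
$(\dagger)$ $\vv$ contains some $\me_{u,k}$ if and only if, in $M_\vv$, $\vp_u(x,\bar a_u)$ does not fork over $C$.
\smallskip

Recall that $\ma\leq\mb$ holds as soon as every ultrafilter containing $\ma$ contains $\mb$. Thus $(\dagger)$ gives $\me_\emptyset=1$. It also gives $\me_{u,k}\leq\|\exists x\,\vp_u(x,\bar a_u)\|$, and $\me_{u',k}\leq\me_u$ for $u\subseteq u'$. Taking joins over $k$, the $\me_u$ decrease and lie below the required elements. Taking $\vv=\uu$ in $(\dagger)$ shows $\me_u\in\uu$.

It remains to check \ref{d:pattern}(b). Suppose $\vv$ contains $\me_{u_i,k}$ for all $i<R_k(N)$, where $k=(\vp,\theta,\bar c)$. In $M_\vv$, the modulus gives $v$ of size $N$ such that $\bigwedge_{i\in v}\vp(x,\bar a_{u_i})$ does not fork over $\bar c$, hence does not fork over $C$. This conjunction is equivalent to $\vp_u(x,\bar a_u)$ for $u=\bigcup_{i\in v}u_i$. By $(\dagger)$, $\me_u\in\vv$.
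\end{proof}

\section{The chain condition}

The next definition is the pattern transfer property of \cite[\S8]{ms1167}, with an arbitrary growth class in place of the explicit bounds used there.

\begin{defn}
Let $\ba\lessdot\ba'$.
\begin{enumerate}
\item A sequence $\langle\ma_\alpha:\alpha\in S\rangle$ in $\ba^+$ \emph{$R$-controls} a sequence $\langle\mb_\alpha:\alpha\in S\rangle$ in $(\ba')^+$ if, for all $N$, all $w\in[S]^{R(N)}$ and all $\ma\in\ba^+$ with $\ma\leq\bigwedge_{\alpha\in w}\ma_\alpha$, there is $v\in[w]^N$ with
\[ \ma\wedge\bigwedge_{\alpha\in v}\mb_\alpha>0. \]
\item $(\ba,\ba')$ is an \emph{$\mcf$-pair} if every sequence of length $\kappa$ in $(\ba')^+$ has a subsequence of length $\kappa$ which is $R$-controlled by a sequence in $\ba^+$, for some $R\in\mcf$.
\end{enumerate}
\end{defn}

Control is preserved by shrinking $S$, by shrinking the $\ma_\alpha$ within $\ba^+$, and by enlarging the $\mb_\alpha$. Trivially $(\ba,\ba)$ is an $\mcf$-pair.

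\begin{obs}\label{o:trans}
Let $\ba\lessdot\ba'\lessdot\ba''$. If $\bar\ma$ in $\ba$ $R$-controls $\bar\mb$ in $\ba'$, and $\bar\mb$ $R'$-controls $\bar\mc$ in $\ba''$, then $\bar\ma$ $(R\circ R')$-controls $\bar\mc$. So being an $\mcf$-pair is transitive.
\end{obs}

\begin{proof}
Given $w$ of size $R(R'(N))$ and $\ma$, first find $v'\subseteq w$ of size $R'(N)$ with $\ma'=\ma\wedge\bigwedge_{\alpha\in v'}\mb_\alpha>0$. Then apply the second control to $v'$ and $\ma'$.
\end{proof}

\begin{claim}[Solving one pattern]\label{c:step}
Let $\uu$ be an ultrafilter on $\ba$ and let $\langle\me_u\rangle$ be an $\mcf$-pattern in $\uu$. There is an $\mcf$-pair $(\ba,\ba')$, where $\ba'$ has a dense subset of size $\leq|\ba|+\lambda$, and an ultrafilter $\uu'\supseteq\uu$ on $\ba'$ containing a solution.
\end{claim}

\begin{proof}
Let
\[ P=\{(\ma,u):u\in[\lambda]^{<\aleph_0},\ \ma\in\ba,\ 0<\ma\leq\me_u\}, \]
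with $(\ma',u')\leq(\ma,u)$ when $\ma'\leq\ma$ and $u'\supseteq u$. Let $\ba'$ be its Boolean completion. The map $\ma\mapsto(\ma,\emptyset)$ preserves order and incompatibility. If $0<\ma'\leq\ma$, then $(\ma',\emptyset)$ is compatible with $(\ma,u)$. So this map is a complete embedding, and we regard $\ba\lessdot\ba'$.

Put $\my_\alpha=\bigvee\{(\ma,u)\in P:\alpha\in u\}$. The conditions $(\ma,u')$ with $u\subseteq u'$ are dense below $\bigwedge_{\alpha\in u}\my_\alpha$, and each of them lies below $\me_{u'}\leq\me_u$. So the $\my_\alpha$ form a solution. For $\ma\in\uu$, the condition $(\ma\wedge\me_u,u)$ lies below $\ma\wedge\bigwedge_{\alpha\in u}\my_\alpha$. So $\uu\cup\{\my_\alpha:\alpha<\lambda\}$ extends to an ultrafilter $\uu'$.

Now let $\langle\mb_\alpha:\alpha<\kappa\rangle$ be nonzero elements of $\ba'$. Choose conditions $(\ma_\alpha,u_\alpha)\leq\mb_\alpha$. By \ref{d:pattern}(a) we may shrink $\ma_\alpha$ so that $\ma_\alpha\leq\me_{u_\alpha,k_\alpha}$ for some $k_\alpha\in K$. As $|K|<\kappa$, $k_\alpha$ has a constant value $k$ on a set $S$ of size $\kappa$.

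Let $w\in[S]^{R_k(N)}$ and $0<\ma\leq\bigwedge_{\alpha\in w}\ma_\alpha$. By \ref{d:pattern}(b) there is $v\in[w]^N$ such that $\ma\wedge\me_u>0$, where $u=\bigcup_{\alpha\in v}u_\alpha$. Then $(\ma\wedge\me_u,u)$ lies below $\ma$ and below each $\mb_\alpha$ with $\alpha\in v$. So on $S$ the $\ma_\alpha$ $R_k$-control the $\mb_\alpha$.
\end{proof}

The limit step follows the argument of \cite[\S8]{ms1167}.

\begin{claim}[Limits]\label{c:limit}
Let $\delta$ be a limit ordinal and let $\langle\ba_\xi:\xi\leq\delta\rangle$ be $\lessdot$-increasing, with $\bigcup_{\xi<\gamma}\ba_\xi$ dense in $\ba_\gamma$ for every limit $\gamma\leq\delta$. If $(\ba_0,\ba_\xi)$ is an $\mcf$-pair for all $\xi<\delta$, then so is $(\ba_0,\ba_\delta)$.
\end{claim}

\begin{proof}
Let $\mb_\alpha\in\ba_\delta^+$ for $\alpha<\kappa$. By density we may assume they lie in $\bigcup_{\xi<\delta}\ba_\xi$. If $\cf(\delta)\neq\kappa$, then $\kappa$ of them lie in one $\ba_\xi$, and we are done. So let $\langle\delta_\alpha:\alpha<\kappa\rangle$ be increasing, continuous and cofinal in $\delta$.

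Let $\alpha<\kappa$ be a limit. As $\ba_{\delta_\alpha}\lessdot\ba_\delta$, there is $\mc_\alpha\in\ba_{\delta_\alpha}^+$ such that every nonzero element of $\ba_{\delta_\alpha}$ below $\mc_\alpha$ meets $\mb_\alpha$. By density we may take $\mc_\alpha\in\ba_{\delta_{\rho(\alpha)}}$ for some $\rho(\alpha)<\alpha$. By Fodor's lemma, $\rho(\alpha)$ has a constant value $\rho$ on a set $S$ of size $\kappa$. Thinning out $S$, we may assume $\mb_\alpha\in\ba_{\delta_\beta}$ whenever $\alpha<\beta$ are in $S$.

Let $\alpha_1<\dots<\alpha_r$ be in $S$, and let $\mc\in\ba_{\delta_\rho}^+$ lie below every $\mc_{\alpha_s}$. We show by induction on $s$ that $\mc\wedge\mb_{\alpha_1}\wedge\dots\wedge\mb_{\alpha_s}>0$. If this holds for some $s<r$, the meet is a nonzero element of $\ba_{\delta_{\alpha_{s+1}}}$ below $\mc_{\alpha_{s+1}}$. So it meets $\mb_{\alpha_{s+1}}$.

Thus on $S$ the sequence $\bar\mc$ in $\ba_{\delta_\rho}$ controls $\bar\mb$, with $R$ the identity. Now apply the hypothesis on $(\ba_0,\ba_{\delta_\rho})$ to $\bar\mc$, and use \ref{o:trans}.
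\end{proof}

\section{The chain condition and omitting types}

Let $\ba_*$ be the completion of the poset of finite partial functions $f$ from $\kappa\times\omega$ to $\omega$. Write $\mx_f$ for the element corresponding to $f$, and $\mx_{\alpha,n,p}$ for $\mx_{\{((\alpha,n),p)\}}$. Fix an ultrafilter $\uu_*$ on $\ba_*$ containing every $\mx_{\alpha,n,0}$.

\begin{obs}\label{o:cc}
Let $(\ba_*,\ba)$ be an $\mcf$-pair and let $\mb_\alpha\in\ba^+$ for $\alpha<\kappa$. There are $S\in[\kappa]^\kappa$, $R\in\mcf$, $k<\omega$, and pairwise compatible $f_\alpha$ $(\alpha\in S)$ with domains contained in $\kappa\times k$, such that on $S$ the $\mx_{f_\alpha}$ $R$-control the $\mb_\alpha$. In particular $\ba$ has the $\kappa$-c.c.
\end{obs}

\begin{proof}
Shrink the controlling elements to the form $\mx_{f_\alpha}$, and apply the $\Delta$-system lemma and the pigeonhole principle. For the last sentence use control with $N=2$.
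\end{proof}

\begin{defn}
$b$ \emph{escapes} $\mcf$ if for every $R\in\mcf$ there are infinitely many $n$ with $R(n+1)\leq b(n)$.
\end{defn}

\begin{lemma}\label{l:omit}
Let $(\ba_*,\ba)$ be an $\mcf$-pair, let $\jj$ be as in $\ref{f:exist}$, and let $\de=\jj^{-1}(\uu)$ for an ultrafilter $\uu\supseteq\uu_*$ on $\ba$. If $b$ escapes $\mcf$ and $M\models S_b$, then $M^I/\de$ is not $\kappa^+$-saturated.
\end{lemma}

\begin{proof}
For each $\alpha<\kappa$ and $n<\omega$, choose pairwise disjoint sets $X_{\alpha,n,p}\subseteq I$ $(p<b(n))$ with $\jj(X_{\alpha,n,p})=\mx_{\alpha,n,p+1}$. Put
\[ \pi_\alpha[t](n)=\{p<b(n):t\in X_{\alpha,n,p}\}. \]
As $\mx_{\alpha,n,0}\in\uu$, each $\pi_\alpha$ is a null family of $b$-points. By \ref{l:cover}(1) it suffices to show that they have no common cover.

Suppose $\sigma$ is one. Let $Y_\alpha=\{t:\pi_\alpha[t]\sqsubseteq\sigma[t]\}$, so $\mb_\alpha=\jj(Y_\alpha)>0$. Take $S,R,k,f_\alpha$ from \ref{o:cc}. Choose $n\geq k$ with $R(n+1)\leq b(n)$, and choose distinct $\alpha_p\in S$ for $p<R(n+1)$. No $f_{\alpha_p}$ mentions level $n$, so
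\[ \ma=\bigwedge_{p<R(n+1)}\bigl(\mx_{f_{\alpha_p}}\wedge\mx_{\alpha_p,n,p+1}\bigr)>0. \]
By control there is $v\subseteq R(n+1)$ of size $n+1$ with $\ma\wedge\bigwedge_{p\in v}\mb_{\alpha_p}>0$. So some $t$ belongs to $X_{\alpha_p,n,p}\cap Y_{\alpha_p}$ for all $p\in v$. Then $v\subseteq\sigma[t](n)$, which contradicts $|\sigma[t](n)|\leq n$.
\end{proof}

\section{The inductive construction}\label{s:ind}

\begin{theorem}\label{t:uf}
For every growth class $\mcf$ and every regular uncountable $\kappa\leq\lambda$, there is a regular ultrafilter $\de$ on $\lambda$ such that:
\begin{enumerate}
\item all ultrapowers by $\de$ in countable languages are $\kappa$-saturated;
\item $\de$ is good for every $\mcf$-bounded low theory;
\item if $b$ escapes $\mcf$, no ultrapower by $\de$ of a model of $S_b$ is $\kappa^+$-saturated.
\end{enumerate}
\end{theorem}

\begin{proof}
We build a $\lessdot$-increasing sequence $\langle\ba_\xi:\xi\leq2^\lambda\rangle$ and increasing ultrafilters $\uu_\xi$ on $\ba_\xi$, so that $(\ba_*,\ba_\xi)$ is an $\mcf$-pair and $|\ba_\xi|\leq2^\lambda$. Start with $(\ba_*,\uu_*)$.

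At a successor stage, apply \ref{c:step} to one $\mcf$-pattern in $\uu_\xi$. At a limit stage, let $\ba_\xi$ be the completion of the union of the earlier algebras, and let $\uu_\xi$ be any ultrafilter extending the earlier ones. By \ref{o:trans} and \ref{c:limit}, $(\ba_*,\ba_\xi)$ remains an $\mcf$-pair. So $\ba_\xi$ has the $\kappa$-c.c., by \ref{o:cc}. As it has a dense subset of size $\leq2^\lambda$, its size is at most $(2^\lambda)^{<\kappa}=2^\lambda$.

Each $\ba_\xi$ has at most $2^\lambda$ patterns, and an $\mcf$-pattern remains one in every later algebra. So by the usual bookkeeping we can arrange that every $\mcf$-pattern in every $\uu_\xi$, $\xi<2^\lambda$, is treated at some later stage.

Let $\ba=\ba_{2^\lambda}$ and $\uu=\uu_{2^\lambda}$. Since $\cf(2^\lambda)>\lambda\geq\kappa$, the $\kappa$-c.c.\ gives $\ba=\bigcup_{\xi<2^\lambda}\ba_\xi$. An $\mcf$-pattern in $\uu$, together with its witnesses $\me_{u,k}$, involves at most $\lambda$ elements. So it is an $\mcf$-pattern in some $\uu_\xi$ with $\xi<2^\lambda$, and it has been solved. Thus $\uu$ is $\mcf$-good.

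Take $\jj$ from \ref{f:exist}, let $\de=\jj^{-1}(\uu)$, and apply \ref{l:sat} and \ref{l:omit}.
\end{proof}

\section{Main results}\label{s:main}

We first choose levels sparse enough to be independent over a given low theory.

\begin{theorem}\label{t:ideals}
For every low $T$ there is $g_T\in{}^\omega\omega$ with the following property. If $b\not\leq^*g_T$, there are functions $b_A\leq b$, for $A\subseteq\omega$, such that:
\begin{enumerate}
\item if $A\subseteq^*B$, then $S_{b_A}\tlf S_{b_B}$;
\item for every ideal $\mci$ on $\omega$ and every regular uncountable $\kappa\leq\lambda$, there is a regular ultrafilter $\de$ on $\lambda$ such that:
\begin{enumerate}
\item all ultrapowers by $\de$ in countable languages are $\kappa$-saturated;
\item $\de$ is good for $T$, and for $S_{b_A}$ whenever $A\in\mci$;
\item if $A\notin\mci$, no ultrapower by $\de$ of a model of $S_{b_A}$ is $\kappa^+$-saturated.
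\end{enumerate}
\end{enumerate}
In particular, $S_b\tlf T$ implies $b\leq^*g_T$.
\end{theorem}

\begin{proof}
By \ref{l:modulus}, choose a modulus for each of the countably many certificates of $T$. Let $g$ be a growth function which eventually dominates each of them and satisfies $g(N)\geq2^N$. Write $g^{(r)}$ for its $r$-th iterate, and put
\[ g_T(n)=g^{(n)}(n+1). \]
Given $b\not\leq^*g_T$, choose $n_0<n_1<\cdots$ so that, with $c_i=g_T(n_i)$,
\[ c_i\leq b(n_i),\qquad n_{i+1}\geq c_i^2,\qquad n_{i+1}\geq\prod_{k\leq i}(c_k+1). \]
Let $b_A(n_i)=c_i$ for $i\in A$, and let $b_A$ be $0$ elsewhere. Then (1) follows from \ref{c:pos}(1).

For (2), let $\mcf$ be the growth class generated by the chosen moduli of $T$ and the functions $R_{b_A,q}$, for $A\in\mci$ and $q\geq1$. Then $T$ is $\mcf$-bounded. By \ref{c:estimate}, so is $S_{b_A}$ for $A\in\mci$. By \ref{t:uf}, it remains to show that $b_A$ escapes $\mcf$ when $A\notin\mci$.

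For a generator $R$ of $\mcf$, let
\[ X_R=\{i: R(N)>g(N)\text{ for some }N\in[n_i,c_i]\}. \]
We claim $X_R\in\mci$. If $R$ is a modulus of $T$, then $X_R$ is finite. Suppose $R=R_{b_B,q}$ with $B\in\mci$. Let $i\notin B$ be large and let $N\in[n_i,c_i]$. Then $qN\leq c_i^2\leq n_{i+1}$, so only the levels $n_k$ with $k<i$ contribute to $R(N)$. Hence
\[ R(N)\leq qN\,n_i^{\,q}\leq qN^{q+1}\leq2^N\leq g(N). \]
So $X_R\subseteq^*B$, which proves the claim.

Now let $R=R_r\circ\dots\circ R_1$ be a composition of generators, and let $A\notin\mci$. Infinitely many $i\in A$ lie outside $X_{R_1}\cup\dots\cup X_{R_r}$ and satisfy $n_i\geq r$. For such $i$, induction on $s\leq r$ gives
\[ n_i\ \leq\ R_s\circ\dots\circ R_1(n_i+1)\ \leq\ g^{(s)}(n_i+1)\ \leq\ c_i. \]
So $R(n_i+1)\leq b_A(n_i)$, as required.

For the last sentence, suppose $b\not\leq^*g_T$ and apply (2) to the ideal of finite sets. This gives $S_{b_\omega}\not\tlf T$, while $S_{b_\omega}\tlf S_b$.
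\end{proof}

We can now say exactly which theories admit the embedding of \cite{ms1167} above them in this form.

\begin{theorem}\label{t:dich}
For any theory $T$ the following are equivalent.
\begin{enumerate}
\item $T$ is low.
\item There are functions $b_A$ $(A\subseteq\omega)$ such that
\[ T\oplus S_{b_A}\tlf T\oplus S_{b_B}\iff A\subseteq^*B. \]
\item $S_b\not\tlf T$ for some $b$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) implies (2) by \ref{t:ideals}, using the ideal $\{A:A\subseteq^*B\}$ for the negative direction. If (3) fails, every $T\oplus S_b$ is equivalent to $T$, so (2) fails. Finally (3) implies (1) by \ref{c:pos}(2).
\end{proof}

\begin{cor}\label{c:sup}
No low theory is maximal among the low theories. If $\mathcal B\subseteq{}^\omega\omega$ is $\leq^*$-unbounded, then $\tcas$ is the least upper bound of $\{S_b:b\in\mathcal B\}$ in Keisler's order.
\end{cor}

\begin{proof}
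If $T$ is low and $b\not\leq^*g_T$, then $T\oplus S_b$ is low and strictly above $T$. By \ref{c:pos}(2), $\tcas$ is an upper bound of all the $S_b$. Any upper bound of $\{S_b:b\in\mathcal B\}$ is non-low by \ref{t:ideals}, so it is above $\tcas$ by \ref{f:uf}(3).
\end{proof}

\begin{theorem}\label{t:interval}
Let $T$ be low, let $T'$ be non-low, and suppose $T\tlf T'$. There are low theories $T_\mci$, indexed by the countably generated ideals on $\omega$, such that $T\tlf T_\mci\tlf T'$ and
\[ T_\mci\tlf T_\mcj\iff\mci\subseteq\mcj. \]
When $\mci\not\subseteq\mcj$, this is witnessed by an ultrafilter on every uncountable cardinal. Consequently each of the following embeds into the low theories between $T$ and $T'$:
\begin{enumerate}
\item $\pfin$;
\item every quasi-order of size $\leq2^{\aleph_0}$ in which each element has countably many predecessors;
\item every $K_\sigma$ quasi-order on a Polish space.
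\end{enumerate}
\end{theorem}

\begin{proof}
Take the $b_A$ from \ref{t:ideals}. Given $\mci$, choose $A_0\subseteq A_1\subseteq\cdots$ so that $\mci=\{A:A\subseteq^*A_k\text{ for some }k\}$, and put
\[ T_\mci=T\oplus\bigoplus_k S_{b_{A_k}}. \]
This theory is low, and it lies between $T$ and $T'$ by \ref{c:pos}(2). If $\mci\subseteq\mcj$, then $T_\mci\tlf T_\mcj$ by \ref{t:ideals}(1). Otherwise some $A_k\notin\mcj$, and the ultrafilter given by \ref{t:ideals}(2) for $\mcj$ and $\kappa=\aleph_1$ is good for $T_\mcj$ but not for $T_\mci$.

For (1), use the ideals generated by single sets. For (2), assign almost disjoint infinite sets $A_x$ to the elements $x$, and send $y$ to the ideal generated by $\{A_x:x\leq y\}$.

For (3), write the quasi-order $\preceq$ as an increasing union of compact relations $\preceq_k$. Compositions of compact relations are compact, so we may assume that $x\preceq_ky\preceq_kz$ implies $x\preceq_{k+1}z$. Let $\langle O_s:s<\omega\rangle$ list a base for the topology, each set infinitely often. Let $\mci_y$ be generated by the increasing sequence
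\[ A_k(y)=\{s: z\preceq_ky\text{ for some }z\in O_s\}. \]
If $x\preceq_ly$, then $A_k(x)\subseteq A_{\max(k,l)+1}(y)$ for all $k$, so $\mci_x\subseteq\mci_y$. If $x\not\preceq y$, choose $k$ with $x\preceq_kx$. For each $l$, some basic neighbourhood of $x$ misses the closed set $\{z:z\preceq_ly\}$. So $A_k(x)\setminus A_l(y)$ is infinite for every $l$, and $\mci_x\not\subseteq\mci_y$.
\end{proof}

\begin{disc}
\emph{With no base theory $T$, part (2) follows from the results on sums in \cite[\S11]{ms1167}. In that case the coding in (3) can also be combined with their theorem on ideals, although we have not seen this stated. What is new in \ref{t:interval} is that it holds in every interval from a low theory to a non-low one. Note also that \ref{t:dich} reproves Ulrich's theorem \cite{low} that the low theories are closed downwards.}
\end{disc}

The last theorem determines the cofinal type of the low part of the order. Call a map $F:P\to Q$ between directed quasi-orders \emph{convergent} if for each $q\in Q$ there is $p_0$ such that $F(p)\geq q$ for all $p\geq p_0$. The two orders are \emph{Tukey equivalent} if there are convergent maps in both directions. They then have the same cofinality and the same least size of an unbounded subset.

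\begin{theorem}\label{t:tukey}
The low theories under $\tlf$ are Tukey equivalent to $({}^\omega\omega,\leq^*)$. Hence:
\begin{enumerate}
\item the least size of a set of low theories with no low upper bound is $\mathfrak b$;
\item the least size of a cofinal set of low theories is $\mathfrak d$;
\item the low theories have a cofinal chain if and only if $\mathfrak b=\mathfrak d$.
\end{enumerate}
In particular, whether every $\aleph_1$ low theories have a low upper bound is independent of ZFC.
\end{theorem}

The proof is in the next section.

\section{The cofinal type of the low theories}

We have shown that the low theories are at least as unbounded as $({}^\omega\omega,\leq^*)$. For the converse, we build a single low theory above all those which are low with prescribed bounds.

Fix a relational language $L$ with $\aleph_0$ symbols of each positive arity. Every theory is interdefinable with an $L$-theory, so it suffices to consider these. Let $f$ range over the functions into $\omega$ from the countable set of pairs $(\vp(\bar x,\bar y),l)$, where $\vp$ is an $L$-formula and $l<\omega$. We identify the set of such $f$ with ${}^\omega\omega$.

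\begin{defn}\label{d:sigma}
$\Sigma_f$ is the set of $L$-sentences which say, for each $\vp$ and each $l\geq1$, with $k=f(\vp,0)$ and $n=f(\vp,l)$:
\begin{enumerate}
\item[(a)] there is no sequence $\langle\bar a_i:i<n\rangle$ such that every set of at most $k$ of the formulas $\vp(\bar x,\bar a_i)$ is consistent, while any $l$ of them are jointly inconsistent;
\item[(b)] there is no tree $\langle\bar a_\eta:\eta\in{}^{n\geq}n\rangle$ such that the formulas $\vp(\bar x,\bar a_\eta)$ along each branch are jointly consistent, while those at any $l$ immediate successors of one node are jointly inconsistent.
\end{enumerate}
\end{defn}

If $f\leq f'$, then $\Sigma_f\vdash\Sigma_{f'}$. By compactness and Ramsey's theorem, (a) can be satisfied if and only if every formula has a lowness number. By compactness, (b) can be satisfied if and only if no formula has the tree property. So $T$ is low if and only if $T\supseteq\Sigma_f$ for some $f$, and then $f(\vp,0)$ is a lowness number for $\vp$.

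\begin{defn}
Suppose $\Sigma_f$ is consistent. Let $M_f$ be a disjoint union of $L$-structures, consisting of infinitely many copies of a model of each completion of $\Sigma_f$. No $L$-relation holds across different pieces. Add an equivalence relation $\sim$ whose classes are the pieces, and let $W_f=\operatorname{Th}(M_f)$. If $\Sigma_f$ is inconsistent, let $W_f$ be the theory of an infinite set.
\end{defn}

\begin{lemma}\label{l:W}
$W_f$ is low, and $T\tlf W_f$ for every $T\supseteq\Sigma_f$.
\end{lemma}

\begin{proof}
Assume $\Sigma_f$ is consistent. If $T\supseteq\Sigma_f$, a model of $T$ is definable in $M_f$ with a parameter. Its ultrapower is then definable in the ultrapower of $M_f$, so $T\tlf W_f$.

Work in a monster model of $W_f$. Each class is a highly saturated model of $\Sigma_f$, and the theory of any class is the theory of infinitely many classes. By back-and-forth, the type of a tuple is determined by its partition into $\sim$-classes and the $L$-type of each block in its class. So every formula is a finite disjunction of \emph{basic} formulas. A basic formula $\vp(\bar x,\bar y)$ specifies the partition of its variables into blocks $B$ under $\sim$, and asserts an $L$-formula $\psi_B(\bar x_B,\bar y_B)$ inside the class of each block. Call $B$ \emph{mixed} if it contains both an $x$-variable and a $y$-variable.

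\smallskip
$(*)$ Let $\vp$ be basic and let each $\vp(\bar x,\bar a_i)$, $i<\omega$, be consistent. Suppose that for each mixed $B$ the tuples $\bar a_{i,B}$ lie in one class $K_B$, and that $\{\psi_B(\bar x_B,\bar a_{i,B}):i<\omega\}$ is consistent in $K_B$. Then $\{\vp(\bar x,\bar a_i):i<\omega\}$ is consistent.
\smallskip

\noindent To satisfy finitely many of the formulas, realize each mixed block in its $K_B$, and realize the blocks containing only $x$-variables in distinct new classes. The remaining requirements concern only the $\bar a_i$, and hold because each instance is consistent.

\emph{Lowness numbers.} Let $\vp$ be basic, and let $k\geq2$ be at least $f(\psi_B,0)$ for each mixed $B$. Suppose $\langle\bar a_i\rangle$ is indiscernible and every $k$ instances are consistent. As $k\geq2$, the class of each mixed block is constant along the sequence. The tuples $\bar a_{i,B}$ are indiscernible in that class, which is a model of $\Sigma_f$. So $(*)$ applies, and $k$ is a lowness number for $\vp$. If $r$ formulas have lowness number $k$, then their disjunction has lowness number $rk$, by the pigeonhole principle and indiscernibility.

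\emph{Simplicity.} Let $\bar c$ be finite and let $X$ be a set. For each class $K$ meeting both $\bar c$ and $X$, choose a nonempty countable $X_K\subseteq X\cap K$ over which the type of $\bar c\cap K$ over $X\cap K$ does not divide, in the sense of $K$. Let $X_0$ be the union of these sets. Suppose $\vp(\bar x,\bar a)\in\tp(\bar c/X)$ is basic, and $\langle\bar a_i\rangle$ is $X_0$-indiscernible with $\bar a_0=\bar a$. The class $K$ of each mixed block meets $X_0$, so it is constant along the sequence. By the choice of $X_K$, $(*)$ applies. So $\tp(\bar c/X)$ does not divide over $X_0$.
\end{proof}

\begin{cor}\label{c:sums}
A sum of countably many low theories is low.
\end{cor}

\begin{proof}
The conditions in \ref{d:sigma} concern one formula at a time, and the existence of such bounds passes to structures definable with parameters. A formula of the sum mentions finitely many summands. The corresponding reduct is a disjoint union of finitely many low structures and a pure set. Up to elementary equivalence, it is definable with parameters in $M_f$ for all large $f$.
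\end{proof}

\begin{proof}[Proof of Theorem \ref{t:tukey}]
For each $f$ let
\[ W^*_f=\bigoplus\{W_{f'}:f'=^*f\}. \]
This is a countable sum, so it is low. Let $T$ be low, say $T\supseteq\Sigma_{f_0}$, and let $f\geq^*f_0$. Then $f'=\max(f,f_0)$ satisfies $f'=^*f$ and $T\supseteq\Sigma_{f'}$. So $T\tlf W_{f'}\tlf W^*_f$. Thus $f\mapsto W^*_f$ is convergent.

In the other direction, each $S_b$ is low, and by \ref{t:ideals} every low $T$ above $S_b$ satisfies $g_T\geq^*b$. So $T\mapsto g_T$ is convergent.

This proves the equivalence, and with it (1) and (2). A directed order with no largest element has a cofinal chain if and only if its cofinality equals the least size of an unbounded subset, which gives (3).
\end{proof}

\section{Discussion and open questions}

\subsubsection*{A. Beyond lowness}
Malliaris and Shelah ask in \cite[\S13]{ms1167} whether ZFC gives continuum many classes among the non-low theories. We do not answer this. By \ref{c:pos}(2) the theories $S_b$ cannot distinguish non-low theories, and \ref{t:dich} shows that this is the only limit on their use.

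\subsubsection*{B. Density}
Theorem \ref{t:interval} needs the top of the interval to be non-low. Its proof also works when the top is low and lies above some $S_b$ with $b\not\leq^*g_T$.

\begin{qst}
Does every nontrivial interval of low unstable classes contain a copy of $\pfin$?
\end{qst}

\subsubsection*{C. Definability}
The separations in this paper are all decided by comparing countably many functions, and \ref{t:tukey} shows that such comparisons account for the cofinal structure of the low theories.

\begin{qst}
Is Keisler's order, restricted to low theories, a Borel relation?
\end{qst}

\end{document}
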